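# A short proof of entropy flexibility at a prescribed center Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz, Gelfert, Rams and Zhang studied partially hyperbolic diffeomorphisms with one-dimensional center, minimal strong foliations and two blender-horseshoes. They proved that every interior center exponent is carried by a path of ergodic measures whose entropy runs continuously from zero to almost the entropy of the level set. We give a short, direct proof. It consists of a gluing property for orbit segments with nearly the right exponent, followed by a coding over an odometer. The proof constructs no horseshoes, treats zero and nonzero exponents alike, and gives the entropy along the path by an explicit formula.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ with a dominated splitting $TM=E^s\oplus E^c\oplus E^u$, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and $\dim E^c=1$. Let $W^s$ and $W^u$ be the strong foliations. Put
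$$\varphi=\log\|Df|_{E^c}\|,\qquad \varphi_k=\sum_{i=0}^{k-1}\varphi\circ f^i .$$

The *center exponent* of an ergodic measure $\mu$ is $\int\varphi\,d\mu$. Its extreme values are $\chi_{\min}$ and $\chi_{\max}$. Let $\mathcal E(\chi)$ be the set of ergodic measures with center exponent $\chi$, with the weak\* topology, and let
$$\mathcal H(\chi)=\sup_{\mu\in\mathcal E(\chi)}h(\mu),\qquad
L(\chi)=\Big\{x:\ \lim_{|n|\to\infty}\tfrac1n\log\|Df^n|_{E^c(x)}\|=\chi\Big\}.$$
We write $h_{\rm top}$ for Bowen's entropy of noncompact sets. The hypotheses are:

- **(Hu)** Every leaf of $W^u$ is dense, and $f$ has an unstable blender-horseshoe.
- **(Hs)** Every leaf of $W^s$ is dense, and $f$ has a stable blender-horseshoe. This is (Hu) for $f^{-1}$.

**Theorem 1** ([DGRZ, Theorem A]). *Assume (Hu) and (Hs). For every $\chi\in(\chi_{\min},\chi_{\max})$ and $\varepsilon>0$ there is a continuous path $(\mu_t)_{t\in[0,1]}$ in $\mathcal E(\chi)$ such that $t\mapsto h(\mu_t)$ is continuous, $h(\mu_0)=0$, and $h(\mu_1)>h_{\rm top}(f,L(\chi))-\varepsilon$.*

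### Previous results

Bochi, Bonatti and Díaz [BBD] showed that $\mathcal H(0)>0$. Díaz, Gelfert and Rams [DGR] proved $\mathcal H(0)=h_{\rm top}(f,L(0))$ for a class of skew products with circle fibers. Under (Hu) and (Hs), Díaz, Gelfert and Zhang [DGZ] proved that $h_{\rm top}(f,L(\chi))$ is continuous in $\chi$ and equals $\mathcal H(\chi)$ for $\chi\ne0$. Hou and Tian [HT] recently obtained analytic paths, for $C^{1+\alpha}$ maps, nonzero exponents and positive entropies.

To my knowledge, the only proof of Theorem 1 is the original one. It approximates a hyperbolic measure by a horseshoe and then builds an infinite cascade of horseshoes. It proves that measures on these converge in the Feldman–Katok metric, and uses entropy expansiveness to get continuity of the entropy. Finally it invokes [DGZ] to compare the result with $h_{\rm top}(f,L(\chi))$.

### What is new

We prove Theorem 1 with none of these ingredients. We use only the existence of the strong foliations and of an adapted metric, the defining property of a blender, and textbook ergodic theory.

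The proof gives a more precise statement. Put $d_n(x,y)=\sup_{0\le i\le n}d(f^ix,f^iy)$. A set is *$(n,\delta)$-separated* if $d_n(x,y)>\delta$ for any two of its points. Define
$$G_\chi(n,\varepsilon)=\{x:\ |\varphi_k(x)-k\chi|\le\varepsilon n\ \text{ for }0\le k\le n\}.$$
For a probability vector $p$, let $H(p)=-\sum_a p_a\log p_a$.

**Theorem 2.** *Assume (Hu) and (Hs), and let $\chi\in(\chi_{\min},\chi_{\max})$. There is $c>0$ such that the following holds for all $\varepsilon,\delta>0$ and all sufficiently large $n$. For every nonempty $(n,\delta)$-separated set $A\subset G_\chi(n,\varepsilon)$, there are $\theta\in[e^{-c\varepsilon},1]$ and a continuous map $p\mapsto\mu_p$, from the probability vectors on $A$ to $\mathcal E(\chi)$, such that*
$$h(\mu_p)=\theta\,H(p)/n .$$

There are two steps. First, any sequence of orbit segments from $G_\chi(n,\varepsilon)$ can be shadowed, with gaps of length $O(\varepsilon n)$, by an orbit whose averages are as close to $\chi$ as we wish (Section 3). Long segments of the new orbits can then be glued again, with a smaller $\varepsilon$. Second, repeating this defines a single equivariant map from (odometer) $\times A^{\mathbb Z}$ to $M$ (Section 4). The measures $\mu_p$ are images of product measures, so their ergodicity, continuity and entropy can be read off directly.

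In Section 6 the same argument proves the one-sided version [DGRZ, Theorem C].

**Credit for ideas.** Alternating the sign of Birkhoff sums along unstable discs is the flip-flop idea of [BBD]. Spending $O(\varepsilon n)$ steps in a blender to absorb a factor $e^{\varepsilon n}$ is used in [DGS, YZ, DGZ]. Corrections of summable density go back to [GIKN] and also underlie [DGR, DGRZ]. Limits of approximately equivariant maps along towers appear in the universality theorems of [Bu, CM].

## 2. Standard facts

We use an adapted metric [Go], so that $\|Df|_{E^s}\|\le\lambda$ and $\|Df^{-1}|_{E^u}\|\le\lambda$ for some $\lambda<1$. A change of metric alters $\varphi_k$ by a bounded amount and distances by a bounded factor, so it does not affect the theorems. By domination, there is $C_0\ge1$ with
$$\|Df^k|_{E^s(x)\oplus E^c(x)}\|\le C_0e^{\varphi_k(x)}\qquad(x\in M,\ k\ge0).\tag{1}$$

Let $W^u(x,r)$ and $W^s(x,r)$ be the closed balls of radius $r$ in the strong leaves. They depend continuously on $x$ [HPS]. Put
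$$b=2\max|\varphi|,\qquad \omega(r)=\max\{|\varphi(x)-\varphi(y)|:\ d(x,y)\le r\}.$$

**(F1) Uniform density.** *Assume (Hu). For all $r,\rho,R>0$ there is $T$ such that, for all $x,z\in M$ and $t\ge T$, the set $f^tW^u(z,r)$ contains a disc $W^u(z',R)$ with $d(z',x)<\rho$.*

Indeed, by minimality and compactness there is $R'$ such that every disc $W^u(\cdot,R')$ is $\rho$-dense. Also $f^tW^u(z,r)\supset W^u(f^tz,\lambda^{-t}r)$. Take $T$ with $\lambda^{-T}r\ge R'+R$.

**(F2) Local product structure.** *For every $\rho>0$ there is $\rho'>0$ such that, if $d(x,z)<\rho'$, then $x$ is joined to a point of $W^u(z,\rho)$ by a piecewise $C^1$ path of length at most $\rho$ tangent to $E^s\oplus E^c$.*

This is well known (compare [BBI]) and does not require a center foliation. Here is a proof. Use the exponential chart at $x$, with coordinates $v=v^c+v^s+v^u$ given by the splitting at $x$. By Peano's theorem there is a curve through $x$ tangent to $E^c$. Near the origin, this curve and the local strong leaves are graphs over the corresponding coordinate spaces, with slopes that tend to $0$ at the origin, uniformly in $x$.

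Starting at $x$, move along the curve, then along $W^s$, then along $W^u$, so that the three moves change the respective coordinates by $v^c$, $v^s$ and $v^u$. Call the endpoint $\Phi(v)$. Then $\Phi$ is continuous, the moves have length $O(|v|)$, and $\Phi(v)=v+o(|v|)$, uniformly in $x$. For $z$ near the origin, $v\mapsto z+v-\Phi(v)$ maps the closed ball of radius $2|z|$ into itself. Brouwer's theorem gives a point $v$ in this ball with $\Phi(v)=z$, which proves (F2).

**(F3) The blender property.** *Assume (Hu). There are a nonempty open set $U$ and constants $R_0,\kappa_0,K_0>0$ such that every disc $W^u(z,R_0)$ with $z\in U$ contains a point $y$ satisfying*
$$\varphi_k(f^iy)\ge\kappa_0k-K_0\qquad(i,k\ge0).$$

This comes directly from the definition [BD, §3.2]; see also [DGS, §2]. An unstable blender-horseshoe is a hyperbolic set $\Lambda$ of an iterate of $f$, maximal invariant in a cube, on which $E^c$ is uniformly expanded. It comes with an open family of discs crossing the cube, the discs "in between" its two fixed points. This family contains strong unstable discs, for instance those just to one side of the local strong unstable leaf of a fixed point. The image of each disc in the family contains another one (axiom BH6), so each of them meets the local stable set of $\Lambda$. Forward orbits in that set converge uniformly to $\Lambda$, which gives the estimate. We use nothing else about blenders.

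Finally, define
$$Y_\alpha(\eta,K)=\{x:\ |\varphi_k(x)-k\alpha|\le\eta k+K\ \text{ for all }k\ge0\}.$$
By the triangle inequality,
$$|\alpha-\beta|+\eta<\varepsilon\quad\Longrightarrow\quad Y_\alpha(\eta,K)\subset G_\beta(n,\varepsilon)\ \text{ for all large }n.\tag{2}$$

## 3. Gluing

In this section we assume (Hu) and (Hs), and we fix $\chi\in(\chi_{\min},0]$. Put $\psi=\varphi-\chi$ and $\psi_k=\varphi_k-k\chi$. Then $\varphi\le\psi$ and $|\psi|\le b$.

Fix $\kappa>0$ such that $2\kappa<\chi-\chi_{\min}$ and $\kappa$ is at most the constants $\kappa_0$ of (F3) for $f$ and $f^{-1}$. Note that $\kappa\le b$. Put
$$C=20\,b/\kappa^2 .$$

The first lemma says that every unstable disc can follow any center-contracting orbit segment after a bounded delay.

**Lemma 3.** *For all $r,K>0$ there is $T=T(r,K)$ with the following property. Let $n\le\infty$, and suppose that $\varphi_k(x)+k\,\omega(r)\le K$ for all integers $0\le k\le n$. Then for all $z\in M$ and $t\ge T$ there is $y\in W^u(z,r)$ with $d_n(f^ty,x)\le r$.*

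*Proof.* Let $\rho=re^{-K}/C_0$. By (F1) and (F2) there is $T$, depending only on $r$ and $\rho$, such that for $t\ge T$ the point $x$ is joined to some point $f^ty\in f^tW^u(z,r)$ by a path $\gamma$ of length at most $\rho$ tangent to $E^s\oplus E^c$.

We show by induction on $k\le n$ that $f^k\gamma$ has length at most $r$. If this holds for all smaller indices, then $\varphi_k\le\varphi_k(x)+k\,\omega(r)\le K$ on $\gamma$. By (1), the length of $f^k\gamma$ is at most $C_0e^K\rho=r$. ∎

**Lemma 4.** *For every $r>0$ there is $K>0$ such that, for every $z\in M$:*

(a) *some $y\in W^u(z,r)$ satisfies $\psi_k(y)\ge\kappa k-K$ for all $k\ge0$;*

(b) *some $y\in W^u(z,r)$ satisfies $\psi_k(y)\le K-\kappa k$ for all $k\ge0$;*

(c) *some $y\in W^s(z,r)$ satisfies $\varphi_k(f^{-s}y)\le K-\kappa k$ for all $s\ge k\ge0$.*

*Proof.* By (F1) there is $t$, independent of $z$, such that $f^tW^u(z,r)$ contains a point $f^ty$ as in (F3). Hence $\varphi_k(f^iy)\ge\kappa k-K_0-t(\kappa+b)$ for all $i,k\ge0$. This gives (a), because $\psi\ge\varphi$. The same statement for $f^{-1}$ is (c).

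For (b), we may shrink $r$ so that $\omega(r)\le\kappa$. Some ergodic measure has $\int\psi\,d\mu<-2\kappa$. By Birkhoff's theorem there are a point $x_*$ and $K_*>0$ with
$$\varphi_k(x_*)\le\psi_k(x_*)\le K_*-2\kappa k\qquad(k\ge0).$$
Apply Lemma 3 to $x_*$, with $n=\infty$ and $t=T(r,K_*)$. It gives $y\in W^u(z,r)$ with $\psi_k(f^ty)\le K_*-\kappa k$ for all $k$. Hence $\psi_k(y)\le K_*+t(\kappa+b)-\kappa k$. ∎

A segment from $G_\chi(n,\varepsilon)$ need not be contracting. It becomes contracting once we give it a past of length $O(\varepsilon n)$ in the stable blender.

**Lemma 5.** *Let $\varepsilon,r>0$ satisfy $\omega(r)\le\min(\varepsilon,\kappa/2)$. For all large $n$ the following holds, with $m=\lceil7\varepsilon n/\kappa\rceil$. For all $x\in G_\chi(n,\varepsilon)$ and $z\in M$ there is $y\in W^u(z,r)$ with $d_n(f^my,x)\le2r$.*

*Proof.* Take $K$ from Lemma 4 and $T=T(r,K)$ from Lemma 3. For large $n$ we have $s:=m-T\ge6\varepsilon n/\kappa$. Take $x'\in W^s(x,r)$ as in Lemma 4(c), and put $w=f^{-s}x'$. Note that $d_n(x',x)\le r$.

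For $0\le k\le s$,
$$\varphi_k(w)+k\,\omega(r)\le K-\kappa k/2\le K .$$
For $k=s+i$ with $0\le i\le n$, we have $\varphi_i(x)\le\psi_i(x)\le\varepsilon n$, so
$$\varphi_k(w)+k\,\omega(r)\le K-\kappa s/2+\varphi_i(x)+2i\,\omega(r)\le K-\kappa s/2+3\varepsilon n\le K .$$
Lemma 3 gives $y\in W^u(z,r)$ with $d_{s+n}(f^Ty,w)\le r$. In particular $d_n(f^my,x')\le r$. ∎

**Proposition 6 (gluing).** *Let $\varepsilon,\eta,\delta>0$. For all large $n$ and every integer $N\ge(1+C\varepsilon)n$, the following holds. For every sequence $x_0,x_1,\ldots$ in $G_\chi(n,\varepsilon)$ there is $y\in Y_\chi(\eta,2bN)$ with*
$$d_n(f^{jN}y,x_j)\le\delta\qquad(j\ge0).$$

*Proof.* Choose $r>0$ so small that $\Delta=3r/(1-\lambda)$ satisfies $\Delta\le\delta$ and $\omega(\Delta)\le\min(\varepsilon,\eta,\kappa/2)$. Take $K$ from Lemma 4 and $m$ from Lemma 5, and put $\ell=N-n-m$.

For large $n$ we have $m\le8\varepsilon n/\kappa$. As $\kappa\le b$, this gives $\kappa\ell\ge\kappa(C\varepsilon n-m)\ge12b\varepsilon n/\kappa$ and $2\varepsilon n+bm\le10b\varepsilon n/\kappa$. So, for large $n$,
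$$\kappa\ell-K\ge2\varepsilon n+bm.\tag{3}$$

*A pseudo-orbit with bounded sums.* We construct points $q_0,q_1,\ldots$, in blocks of length $N$, such that
$$q_{i+1}\in W^u(fq_i,r),\qquad d_n(q_{jN},x_j)\le2r .$$
Start with $q_0=x_0$. Suppose that $q_0,\dots,q_{jN}$ are defined. Put $u=q_{jN}$ and $S_j=\sum_{i<jN}\psi(q_i)$.

- Choose $v\in W^u(f^nu,r)$ by Lemma 4(a) if $S_j\le0$, and by Lemma 4(b) if $S_j>0$.
- Choose $w\in W^u(f^\ell v,r)$ with $d_n(f^mw,x_{j+1})\le2r$, by Lemma 5.

The block $q_{jN},\dots,q_{(j+1)N-1}$ is
$$u,\dots,f^{n-1}u,\qquad v,\dots,f^{\ell-1}v,\qquad w,\dots,f^{m-1}w,$$
and we put $q_{(j+1)N}=f^mw$.

The first and third pieces contribute at most $2\varepsilon n+bm$, in absolute value, to $S_{j+1}-S_j$. By (3), the middle piece decides the sign: $S_{j+1}\ge S_j$ if $S_j\le0$, and $S_{j+1}\le S_j$ if $S_j>0$. Since $S_0=0$ and $|S_{j+1}-S_j|\le bN$, we get $|S_j|\le bN$ for all $j$. Hence
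$$\Big|\sum_{i<k}\psi(q_i)\Big|\le2bN\qquad(k\ge0).\tag{4}$$

*A true orbit.* All jumps are along unstable leaves, so $d(f^{i-k}q_k,f^{i-k-1}q_{k+1})\le\lambda^{k+1-i}r$ for $k\ge i$. Therefore $y=\lim_k f^{-k}q_k$ exists, and
$$d(f^iy,q_i)\le r\lambda/(1-\lambda)\qquad(i\ge0).$$
With (4), this gives $|\psi_k(y)|\le\eta k+2bN$. Finally, $d(q_{jN+i},f^ix_j)\le3r$ for $0\le i\le n$, so $d_n(f^{jN}y,x_j)\le\Delta\le\delta$. ∎

## 4. Coding

This section uses only that $f$ is a homeomorphism of a compact metric space $M$ and that $\varphi$ is continuous.

**Proposition 7 (coding).** *Let $1\le n_k<N_k$, for $k\ge0$, be integers such that $N_k$ divides both $n_{k+1}$ and $N_{k+1}$, and*
$$\theta:=\prod_{k\ge0}\frac{n_k}{N_k}>0 .$$
*Let $\chi\in\mathbb R$ and $\delta>0$, and put $\delta_k=2^{-k-2}\delta$. Suppose that sets $X_k\subset M$ satisfy:*

(i) *$A=X_0$ is nonempty and $(n_0,\delta)$-separated, hence finite;*

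(ii) *for every sequence $x_0,x_1,\ldots$ in $X_k$ there is $y\in X_{k+1}$ with $d_{n_k}(f^{jN_k}y,x_j)\le\delta_k$ for all $j$;*

(iii) *$\sup_{x\in X_k}|\varphi_{n_k}(x)/n_k-\chi|\to0$ as $k\to\infty$.*

*Then there is a continuous map $p\mapsto\mu_p$, from the probability vectors on $A$ to $\mathcal E(\chi)$, with $h(\mu_p)=\theta H(p)/n_0$.*

*Proof.* **The coding map.** Let $\sigma$ be the shift on $A^{\mathbb Z}$. We define maps $g_k:A^{\mathbb Z}\to X_k$ such that $g_k(a)$ depends only on $a_0,\dots,a_{N_k-1}$. Put $g_0(a)=a_0$. Given $g_k$, apply (ii) once for each word of length $N_{k+1}$ to obtain $g_{k+1}$ with
$$d_{n_k}\big(f^{jN_k}g_{k+1}(a),\ g_k(\sigma^{jN_k}a)\big)\le\delta_k\qquad(0\le j<N_{k+1}/N_k).\tag{5}$$

Consider the odometer
$$Z=\{(z_k)_{k\ge0}:\ z_k\in\{0,\dots,N_k-1\},\ z_{k+1}\equiv z_k \bmod N_k\}$$
with its Haar measure $\nu$. The map $z\mapsto z+1$ is ergodic and has zero entropy. Let $F(z,a)=(z+1,\sigma a)$, and define
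$$\pi_k(z,a)=f^{z_k}g_k(\sigma^{-z_k}a).$$
Writing $z_{k+1}=jN_k+z_k$ and applying (5) to $\sigma^{-z_{k+1}}a$, we get
$$d\big(f^i\pi_{k+1}(z,a),\,f^i\pi_k(z,a)\big)\le\delta_k\qquad\text{whenever }0\le i\le n_k-z_k.\tag{6}$$

We have $\sum_k\nu(z_k\ge n_k)=\sum_k(1-n_k/N_k)<\infty$, because $\theta>0$. By Borel–Cantelli, almost every $z$ satisfies $z_k<n_k$ for all large $k$. For such $z$, (6) shows that
$$\pi(z,a)=\lim_k\pi_k(z,a)$$
exists, uniformly in $a$. So $\pi$ is measurable, and continuous in $a$. Also $\pi_k(F(z,a))=f(\pi_k(z,a))$ whenever $z_k<N_k-1$. After discarding an invariant null subset of $Z$, we therefore have $\pi\circ F=f\circ\pi$ everywhere.

**Readable symbols.** Let
$$D=\{z:\ z_0=0\ \text{ and }\ z_k<n_k\text{ for all }k\ge1\}.$$
For $k\ge1$, the condition $z_k<n_k$ involves only the digit $\lfloor z_k/N_{k-1}\rfloor$. These digits and $z_0$ are independent, so
$$\nu(D)=\frac1{N_0}\prod_{k\ge1}\frac{n_k}{N_k}=\frac{\theta}{n_0}.$$
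If $z\in D$, then $n_k-z_k\ge n_0$ for all $k$, since for $k\ge1$ this difference is a positive multiple of $N_0$. Also $\pi_0(z,a)=a_0$. Summing (6) over $k$ gives $d_{n_0}(\pi(z,a),a_0)\le\delta/2$. By (i) and equivariance,
$$\text{if }z+i\in D,\text{ then }a_i\text{ is the only point of }A\text{ within }d_{n_0}\text{-distance }\delta/2\text{ of }f^i\pi(z,a).\tag{7}$$

**The measures.** We erase the other symbols. Fix $o\in A$, and let $E(z,a)=(z,a')$, where $a'_i=a_i$ if $z+i\in D$ and $a'_i=o$ otherwise. The map $E$ commutes with $F$. Define
$$P_p=E_*(\nu\times p^{\mathbb Z}),\qquad \mu_p=\pi_*P_p .$$

*Ergodicity.* The product of an ergodic system and a Bernoulli shift is ergodic. Hence so are its factors $P_p$ and $\mu_p$.

*Continuity.* For a continuous function $u$ on $M$,
$$\int u\,d\mu_p=\int\Big(\int u(\pi(E(z,a)))\,dp^{\mathbb Z}(a)\Big)d\nu(z).$$
The inner integrand is continuous in $a$, so the inner integral is continuous in $p$. By dominated convergence, so is $\int u\,d\mu_p$.

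*Exponent.* The sets $F^i\{z_k=0\}$, for $0\le i<N_k$, partition $Z\times A^{\mathbb Z}$, and $P_p$ is invariant. Thus
$$\int\varphi\circ\pi_k\,dP_p=\int_{\{z_k=0\}}\varphi_{N_k}(g_k(a))\,dP_p .$$
The left side tends to $\int\varphi\,d\mu_p$. The right side tends to $\chi$ by (iii), since $P_p(z_k=0)=1/N_k$ and $n_k/N_k\to1$.

*Entropy.* Under $P_p$, and conditionally on $z$, the symbols $a_i$ are independent. The symbol $a_i$ has entropy $H(p)$ if $z+i\in D$, and entropy $0$ otherwise. Since $h(\nu)=0$, the Abramov–Rokhlin formula gives
$$h(P_p)=\lim_{l\to\infty}\frac1l H(a_0,\dots,a_{l-1}\mid z)=\nu(D)H(p)=\theta H(p)/n_0 .$$
By (7), the map $(z,a)\mapsto(z,\pi(z,a))$ has a measurable inverse on the image of $E$. So $P_p$ is isomorphic to a joining of $\nu$ and $\mu_p$. Hence
$$h(\mu_p)\le h(P_p)\le h(\nu)+h(\mu_p)=h(\mu_p).\qquad∎$$

**Remark.** The map $p\mapsto\mu_p$ is also continuous in the Feldman–Katok metric used in [DGRZ]. Couple $p^{\mathbb Z}$ and $p'^{\mathbb Z}$ independently at each coordinate, with probability of disagreement $\|p-p'\|_1/2$, and use the same $z$ for both. This gives an ergodic joining $J$ of $\mu_p$ and $\mu_{p'}$. The continuity argument above shows that $I=\int d(x,x')\,dJ\to0$ as $p'\to p$. Matching a $J$-generic pair of orbits at equal times bounds the Feldman–Katok distance by $\sqrt I$.

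## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Suppose first that $\chi\le0$. Put $\varepsilon_k=2^{-k}\varepsilon$ and $\delta_k=2^{-k-2}\delta$. Start with $X_0=A$, $n_0=n$ and $N_{-1}=1$. At step $k$ we require that:

- $n_k$ is a multiple of $N_{k-1}$, and $C\varepsilon_kn_k\ge N_{k-1}$;
- $n_k$ is large enough for Proposition 6 with parameters $(\varepsilon_k,\ \varepsilon_k/8,\ \delta_k)$;
- $X_k\subset G_\chi(n_k,\varepsilon_k)$.

We then choose a multiple $N_k$ of $N_{k-1}$ with
$$(1+C\varepsilon_k)n_k\le N_k\le(1+2C\varepsilon_k)n_k,$$
and put
$$X_{k+1}=Y_\chi(\varepsilon_k/8,\ 2bN_k).$$
For $k=0$ the requirements hold when $n$ is large. For $k\ge1$ they hold for every large multiple $n_k$ of $N_{k-1}$, by (2).

Hypothesis (ii) of Proposition 7 is now Proposition 6, and (iii) follows from the third requirement. Moreover
$$\theta\ge\prod_{k\ge0}(1+2C\varepsilon_k)^{-1}\ge e^{-4C\varepsilon}.$$
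Proposition 7 gives the theorem with $c=4C$.

If $\chi>0$, pass to $f^{-1}$. It satisfies the same hypotheses and has the same ergodic measures and entropies, with opposite center exponents. Its $k$-th center sum at $f^nx$ is $\varphi_{n-k}(x)-\varphi_n(x)$ for $k\le n$. So, with respect to $f^{-1}$, the set $f^n(A)$ is an $(n,\delta)$-separated subset of $G_{-\chi}(n,2\varepsilon)$, and the first case applies. ∎

It remains to find large separated sets. Recall the definition of Bowen's entropy ([Bo]; [Pe, §11]). The number $h_{\rm top}(f,L)$ is the infimum of those $s$ such that, for every $\delta>0$, the set $L$ has countable covers by $d_{n_i}$-balls of radius $\delta$ with $\min n_i$ arbitrarily large and $\sum_i e^{-sn_i}$ arbitrarily small.

Bowen's classical inequality [Bo, Theorem 1] states that $h(\mu)\le h_{\rm top}(f,L)$ if $\mu$ is invariant and $\mu(L)=1$. With Birkhoff's theorem, it gives
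$$\mathcal H(\alpha)\le h_{\rm top}(f,L(\alpha)).\tag{8}$$

**Lemma 8.** *Let $0<h<h_{\rm top}(f,L(\alpha))$ and $\eta>0$. There are $\delta,K>0$ such that, for infinitely many $n$, the set $Y_\alpha(\eta,K)$ contains an $(n,\delta)$-separated set with more than $e^{hn}$ points.*

*Proof.* Suppose not, and fix $\delta>0$ and $s>h$. For each $K\in\mathbb N$ and every large integer $n(K)$, a maximal separated set gives a cover of $Y_\alpha(\eta,K)$ by at most $e^{hn(K)}$ closed $d_{n(K)}$-balls of radius $\delta$. Together these balls cover $L(\alpha)\subset\bigcup_KY_\alpha(\eta,K)$. The sum $\sum_Ke^{(h-s)n(K)}$ is arbitrarily small if the $n(K)$ are chosen large enough. So $h_{\rm top}(f,L(\alpha))\le h$, a contradiction. ∎

*Proof of Theorem 1.* Since $G_\chi(n,b)=M$, Theorem 2 applied to a two-point set gives $\mathcal H(\chi)>0$. By (8), $h_{\rm top}(f,L(\chi))>0$.

Let $c$ be as in Theorem 2. Choose $0<h<h_{\rm top}(f,L(\chi))$ and $\varepsilon'>0$ such that
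$$e^{-c\varepsilon'}h>h_{\rm top}(f,L(\chi))-\varepsilon .$$
By Lemma 8 with $\eta=\varepsilon'/2$, and by (2), there is $\delta>0$ such that, for arbitrarily large $n$, the set $G_\chi(n,\varepsilon')$ contains an $(n,\delta)$-separated set $A$ with $|A|>e^{hn}$. Apply Theorem 2 to such a set.

Let $(p_t)_{t\in[0,1]}$ be the segment from a point mass to the uniform vector on $A$, and put $\mu_t=\mu_{p_t}$. This is a continuous path in $\mathcal E(\chi)$. Its entropy $\theta H(p_t)/n$ is continuous, vanishes at $t=0$, and exceeds $e^{-c\varepsilon'}h$ at $t=1$. ∎

Together with (8), this also reproves the restricted variational principle $\mathcal H(\chi)=h_{\rm top}(f,L(\chi))$ for every $\chi\in(\chi_{\min},\chi_{\max})$, including $\chi=0$ ([DGRZ, Corollary B]).

## 6. One foliation and one blender

**Theorem 9** ([DGRZ, Theorem C]). *Assume only (Hu). Let $\chi\in(\chi_{\min},0]$ and $h^*=\limsup_{\alpha\nearrow\chi}\mathcal H(\alpha)$. Then the conclusion of Theorem 1 holds with $h^*$ in place of $h_{\rm top}(f,L(\chi))$.*

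*Proof.* Call a set $Y$ *contracting* if there are $K,\beta>0$ with $\varphi_k\le K-\beta k$ on $Y$ for all $k\ge0$. In Section 3, hypothesis (Hs) was used only for Lemma 4(c), which was used only for Lemma 5. For $x\in Y$, the conclusion of Lemma 5 follows directly from Lemma 3 with $t=m$, once $\omega(r)\le\beta$ and $n$ is large. So under (Hu) alone, Proposition 6 holds for sequences in $G_\chi(n,\varepsilon)\cap Y$, with the threshold for $n$ depending also on $Y$.

To keep all the sets contracting, we aim slightly below $\chi$. Fix $0<\kappa\le\kappa_0$ with $3\kappa<\chi-\chi_{\min}$. Then the same constant $C$ serves for every target exponent in $[\chi-\kappa,\chi]$. Let $0<\varepsilon\le\kappa$, $\varepsilon_k=2^{-k}\varepsilon$ and $\chi_k=\chi-\varepsilon_k/4$.

Suppose that $h^*>0$, and take $0<h<h^*$. Choose $\alpha\in(\chi_0,\chi)$ with $\mathcal H(\alpha)>h$, and put $\eta=(\chi-\alpha)/2$. By (8) and Lemma 8, there are $\delta,K$ such that $Y_\alpha(\eta,K)$ contains $(n,\delta)$-separated sets $A$ with $|A|>e^{hn}$ for arbitrarily large $n$. The set $Y_\alpha(\eta,K)$ is contracting because $\alpha+\eta<0$. By (2), it lies in $G_{\chi_0}(n,\varepsilon)$ for large $n$.

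Run the induction in the proof of Theorem 2 from such a set $A$, with $\chi_k$ in place of $\chi$ at step $k$. The set $X_{k+1}=Y_{\chi_k}(\varepsilon_k/8,2bN_k)$ is contracting because $\chi_k+\varepsilon_k/8<0$. By (2), it lies in $G_{\chi_{k+1}}(n_{k+1},\varepsilon_{k+1})$ for large $n_{k+1}$, because
$$|\chi_k-\chi_{k+1}|+\varepsilon_k/8=\varepsilon_k/4<\varepsilon_{k+1}.$$
Since $\chi_k\to\chi$, Proposition 7 applies. It gives a path in $\mathcal E(\chi)$ whose entropy runs continuously from $0$ to more than $e^{-4C\varepsilon}h$. This number can be made arbitrarily close to $h^*$.

If $h^*$ is not positive, a single measure of zero entropy suffices. Run the same induction with $A$ a single point of some nonempty set $Y_{\chi_0}(\varepsilon/8,K)$. To find such a point, apply Proposition 6, with target $\chi_0$, to the constant sequence $x_*\in M=G_{\chi_0}(n,b)$, where $x_*$ is the contracting point from the proof of Lemma 4. ∎
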